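\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathscr D}
\newcommand{\CC}{\mathbb C}
\newcommand{\VD}{\mathbb D}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\cHom}{\mathscr H\mkern-4mu\mathit{om}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\FHom}{FHom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
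\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Modules over the Du Bois algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a separated scheme of finite type over a field of characteristic zero, with arbitrary singularities, we define the coderived category of modules over the Du Bois complex, together with direct image, extraordinary inverse image, tensor product and duality. We prove that this category is equivalent to the unbounded derived category of $\DD$-modules, and that the four functors go to the usual ones. For smooth quasi-projective varieties these are theorems of Positselski and Rybakov. We also exhibit a normal threefold on which the equivalence fails for every ordinary coherent commutative DG-algebra over the de Rham algebra that agrees with it on the smooth locus.
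\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a separated scheme of finite type over a field $k$ of characteristic zero. When $X$ is smooth, Positselski identified the unbounded derived category $\D(\DD_X)$ of $\DD_X$-modules with the coderived category of DG-modules over the de Rham DG-algebra $\Omega_X$~\cite[Appendix B]{P1}. Earlier forms of this duality are in~\cite{Ka}, \cite[7.2]{BD} and~\cite[2.2]{Sa1}, and a version for smooth morphisms over a general base is in~\cite{P2}. Rybakov proved that for smooth quasi-projective varieties the equivalence respects tensor product, direct image, extraordinary inverse image and duality~\cite[Section 9]{Ry}.

In this paper we extend both the equivalence and the comparison of functors to all $X$. The role of $\Omega_X$ passes to the Du Bois complex $\uO_X$~\cite{DB}, regarded as a filtered commutative algebra. It is intrinsic, functorial in $X$, coherent, and equal to $\Omega_X$ on the smooth locus. We define the coderived category $\D^\co(X)$ of $\uO_X$-modules and the four functors on it, using neither differential operators nor embeddings into smooth varieties. The main result, Theorem~\ref{main}, gives an equivalence
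$$\DR_X:\D(\DD_X)\to\D^\co(X)$$
which matches coherent objects and commutes with the four functors, for all morphisms of such schemes. The main step is a Kashiwara theorem for $\uO$-modules (section~\ref{kt}).

One might hope to use an ordinary DG-algebra instead, such as K\"ahler forms, $h$-forms or reflexive forms. For a DG-algebra lying between K\"ahler forms and $h$-forms on an affine scheme we give a necessary and sufficient condition (Theorem~\ref{criterion}). It holds for reflexive forms on toric varieties and on quotient singularities. In general the hope is false: on the threefold $x_1^{11}+\dots+x_4^{11}+(x_1x_2x_3x_4)^3=0$ no coherent commutative DG-algebra over $\Omega_X$ which agrees with $\Omega_X$ on the smooth locus computes $\DD$-modules (Theorem~\ref{nogo}).

Known descriptions of $\DD$-modules on singular schemes use much larger algebras. Ben-Zvi and Nadler~\cite{BN} and Preygel~\cite{Pr} work with derived loop spaces, and To\"en and Vezzosi~\cite{TV} with the derived de Rham algebra. These involve all exterior powers of the cotangent complex and are not coherent at any singular point. Yang~\cite{Ya} uses a derived ring of differential operators on an affine variety. Saito~\cite{Sa2} identified the complex $\uO_X$ itself with the de Rham complex of the constant Hodge module. We borrow from~\cite{BN,Pr} the idea of inverting a parameter in a category of coherent modules. The proof of Proposition~\ref{key} combines Deligne's description of extension by zero~\cite{De} with the classical residue homotopy on logarithmic complexes~\cite[\S2]{EV}. The failure of the Poincar\'e lemma for K\"ahler forms and for reflexive forms is studied in~\cite{Re} and~\cite{Jo}.

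\section{Filtered modules over $\uO_X$}
In what follows a \emph{scheme} is a separated scheme of finite type over $k$. Derived categories are regarded as stable $\infty$-categories, in a universe large enough to form Verdier quotients. All functors are derived, except when they are applied to explicit DG-modules.

\subsection{Filtered algebras and modules.}\label{filt}
A \emph{filtered complex} $M$ is a diagram $\dots\to F^{p+1}M\to F^pM\to\dots$ in the derived category of $k$. We always require it to be complete, i.e., $\varprojlim F^pM=0$, and we complete all tensor products; see~\cite{GP}. Put $\gr^pM=\cone(F^{p+1}M\to F^pM)$. The twist $M(r)$ is given by $F^p(M(r))=F^{p-r}M$, and the transition maps define a morphism $t:M\to M(1)$.

The functor $\gr$ is conservative, symmetric monoidal, and commutes with limits and colimits. It is extension of scalars to the algebra $\cone(t:k(-1)\to k)$, which is dualizable. Hence $\gr$ also commutes with inner Hom, and with right adjoints of colimit-preserving functors which are linear over filtered complexes.

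The \emph{weights} of $M$ are the integers $p$ with $\gr^pM\neq0$. The words \emph{bounded above} and \emph{bounded below} always refer to weights, and put no restriction on cohomological degrees. By completeness, $M$ has weights $\le a$ if and only if $F^pM=0$ for all $p>a$.

A \emph{filtered algebra} is a commutative algebra $A$ in filtered complexes with weights $\geq0$. For example, a non-negatively graded commutative DG-algebra with the \emph{stupid filtration} $F^pA=A^{\geq p}$ is a filtered algebra. An $A$-module with a single weight is the same as a complex of $\gr^0A$-modules. A module with finitely many weights is an iterated extension of such modules.

For $A$-modules $K$ and $M$ let $\FHom_A(K,M)$ be the inner Hom. Thus
$$F^{-r}\FHom_A(K,M)=\RHom_A(K,M(r)),$$
and $\gr\FHom_A(K,M)$ is the graded $\RHom_{\gr A}(\gr K,\gr M)$. The bar resolution shows that if $K$ has weights $\geq a$ and $M$ has weights $\leq b$, then $\FHom_A(K,M)$ has weights $\leq b-a$. Put
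$$\Hom^t_A(K,M)=\varinjlim_r\RHom_A(K,M(r)).$$
We call $K$ \emph{torsion} if for some $r$ the morphism of $A$-modules $t^r:K\to K(r)$ is zero. This is equivalent to $\Hom^t_A(K,K)=0$. If $K$ is torsion, then $\Hom^t_A(K,L)=\Hom^t_A(L,K)=0$ for every $L$, and the modules $K\otimes_AL$ and $\FHom_A(K,L)$ are torsion.

\subsection{The Du Bois algebra.}\label{DuBois}
Let $\Omega_h$ be the sheafification of the de Rham DG-algebra in the $h$-topology. For a scheme $X$ define the filtered algebra $A_X$ by $F^pA_X=R\Gamma_h(X,\Omega_h^{\geq p})$. Let $\uO_X$ be the Zariski sheaf $U\mapsto A_U$ on $X$. We use the following known facts; see~\cite{DB}, \cite{HJ} and~\cite[7.3]{PS}.
\begin{enumerate}
\item[(a)] There is a natural morphism of filtered algebras $\Omega_X\to\uO_X$, which is an isomorphism for smooth $X$. The algebra $\uO_X$ has finitely many weights, and each $\gr^p\uO_X=\uO^p_X[-p]$ has bounded coherent cohomology.
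\item[(b)] The functor $X\mapsto A_X$ satisfies \emph{descent}: it takes the empty scheme to zero, and it takes Mayer--Vietoris squares and abstract blow-up squares to Cartesian squares. In particular, $A_X=A_{X_{\mathrm{red}}}$.
\item[(c)] If $E$ is a simple normal crossing divisor in a smooth scheme $T$, then $\uO_T\to\uO_E$ is the quotient map $\Omega_T\to\Omega_T/\Omega_T(\log E)(-E)$.
\end{enumerate}

\begin{lemma}\label{devissage}
Let $Z\subset X$ be a closed subscheme, and let $N$ be a contravariant functor from schemes over $X$ to a stable category which satisfies descent. Then all values of $N$ are obtained by shifts and cones from the objects $N(T)$, where $T$ is smooth and affine, and the preimage of $Z$ in $T$ is set-theoretically either $T$ or $\{x_1\cdots x_s=0\}$ for some \'etale coordinates $x_1,\dots,x_n$ and some $s\geq0$.
\end{lemma}
\begin{proof}
We use induction on $\dim T$, and we may assume that $T$ is reduced. By Hironaka's theorem there is a resolution $T'\to T$ such that on each connected component of $T'$ the reduced preimage of $Z$ is either everything or a simple normal crossing divisor, possibly empty. The other two corners of the corresponding blow-up square have smaller dimension. Cover $T'$ by finitely many open sets of the required form. Their intersections have the same form, so Mayer--Vietoris finishes the proof.
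\end{proof}

Applying the lemma in each variable, we deduce from the smooth affine case the K\"unneth formula
\begin{equation}\label{kunneth}
A_X\otimes_kA_{X'}\cong A_{X\times X'}.
\end{equation}

\subsection{The coderived category.}\label{coderived}
An \emph{$\uO_X$-module} is a sheaf $M$ of filtered modules over $\uO_X$ such that each $\gr^pM$ has quasi-coherent cohomology over $\OO_X$. These modules form a presentable symmetric monoidal category $\Mod(X)$. If $X$ is affine, then global sections identify $\Mod(X)$ with the category of all $A_X$-modules, because the unit and the counit of the adjunction are isomorphisms on $\gr$.

Let $\Mod^-(X)$ be the subcategory of bounded above modules. A module is \emph{coherent} if it has finitely many weights and each $\gr^pM$ has bounded coherent cohomology. We define $\Hom^t_X$ and torsion modules as in~\ref{filt}. Filtered colimits commute with finite limits, so $\Hom^t_X$ can be computed by the \v Cech complex of a finite open covering.

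A module $M\in\Mod^-(X)$ is \emph{coacyclic} if $\Hom^t_U(P,M|_U)=0$ for every affine open $U$ and every coherent $\uO_U$-module $P$. The \v Cech complex shows that this property is local, and that it implies $\Hom^t_X(P,M)=0$ for every coherent $P$ on $X$. The \emph{coderived category} $\D^\co(X)$ is the Verdier quotient of $\Mod^-(X)$ by the coacyclic modules. Let $\D^\abs(X)$ be the quotient of the category of coherent modules by the coherent coacyclic modules. The latter are exactly the coherent torsion modules.

\begin{lemma*}
If $P$ is coherent and $M\in\Mod^-(X)$, then $\RHom_{\D^\co(X)}(P,M)\cong\Hom^t_X(P,M)$. The functor $\D^\abs(X)\to\D^\co(X)$ is fully faithful.
\end{lemma*}
\begin{proof}
The left hand side is the filtered colimit of $\RHom(P,M')$ over the morphisms $M\to M'$ with coacyclic cone~\cite[Theorem I.3.3]{NS}. It does not change when $P$ is replaced by $P(-r)$, since the cone of $t$ is coacyclic. Taking the colimit over $r$ first, we obtain $\varinjlim_{M'}\Hom^t_X(P,M')=\Hom^t_X(P,M)$. The same computation applies in $\D^\abs(X)$.
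\end{proof}

\section{Inverse and direct images}\label{functors}
Here we define the functors on modules. That they descend to the coderived categories will be proved in~\ref{descend} and~\ref{main}.

\subsection{Direct image.}
A morphism $f:X\to Y$ gives a morphism of ringed spaces $(X,\uO_X)\to(Y,\uO_Y)$. Hence we have the direct image $f_*:\Mod(X)\to\Mod(Y)$, compatible with composition, and its left adjoint $f^+$. On $\gr$ the functor $f_*$ is the direct image of quasi-coherent complexes. Thus it preserves colimits and bounds on weights, and it preserves coherence if $f$ is proper.

It follows that $f_*$ has a right adjoint $f^b$. Modules of weights $\leq a$ form the right orthogonal to modules of weights $>a$, so $f^b$ takes $\Mod^-(Y)$ to $\Mod^-(X)$. For affine schemes $f_*$ is restriction of scalars, and $f^b=\FHom_{A_Y}(A_X,-)$.

\subsection{External product.}\label{external}
Let $p$ and $q$ be the projections of $X\times X'$. Put $M\boxtimes N=p^+M\otimes q^+N$. By~\eqref{kunneth}, for affine schemes this is $M\otimes_kN$. Therefore $\boxtimes$ preserves bounded above modules and coherent modules. The natural morphism $f_*M\boxtimes g_*N\to(f\times g)_*(M\boxtimes N)$ is an isomorphism for affine schemes, and hence in general by \v Cech resolutions. For the diagonal $\Delta:X\to X\times X$ we have $\Delta^+(M\boxtimes N)=M\otimes_{\uO_X}N$.

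\subsection{Duality.}\label{duality}
Fix an open embedding of $X$ into a proper scheme $\pi:\bar X\to\Spec k$. Using the inner Hom of $\Mod(X)$, put
$$\omega_X=(\pi^bk)|_X,\qquad \VD_X(P)=\cHom_{\uO_X}(P,\omega_X).$$
Let $K_X$ be the Grothendieck dualizing complex. By~\ref{filt} and Grothendieck duality on $\bar X$, we have $\gr\omega_X\cong R\cHom_{\OO_X}(\gr\uO_X,K_X)$. So for coherent $P$
$$\gr\VD_X(P)\cong R\cHom_{\OO_X}(\gr P,K_X).$$
In particular, $\omega_X$ and $\VD_X(P)$ are coherent. The functor $\VD_X$ preserves torsion modules, so it descends to $\D^\abs(X)$.

\subsection{Extraordinary inverse image and tensor product.}
Let $\gamma:X\to X\times Y$ be the graph of $f:X\to Y$. For bounded above modules we put
$$f^!M=\gamma^b(\omega_X\boxtimes M),\qquad M\otimes^DN=\Delta^b(M\boxtimes N).$$

\section{Koszul duality on smooth affine schemes}
This section recalls the filtered form of the duality between $\DD$-modules and $\Omega$-modules; compare~\cite[2.2]{Sa1}, \cite[7.2]{BD} and~\cite[Appendix B]{P1}.

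\subsection{}\label{smooth}
Let $Y$ be smooth and affine, and let $\D(\DD_Y)$ be the derived category of right $\DD_Y$-modules. By the Rees construction, $\Mod^-(Y)$ is obtained by inverting filtered quasi-isomorphisms in the category of DG-modules $M$ over $\Omega_Y$ with an exhaustive filtration such that $\Omega^q_YF^pM\subset F^{p+q}M$ and $F^pM=0$ for $p\gg0$. For such a module put $\Phi_Y(M)=M\otimes_{\OO_Y}\DD_Y$. In local coordinates the differential is
$$d(m\otimes D)=dm\otimes D+\sum_i dx_i\cdot m\otimes\partial_iD.$$

\begin{thm*}
This defines a functor $\Phi_Y:\Mod^-(Y)\to\D(\DD_Y)$ with the following properties.
\begin{enumerate}
\item It induces an equivalence $\Mod^-(Y)/\ker\Phi_Y\to\D(\DD_Y)$.
\item If $P$ is coherent, then $\Phi_YP$ has bounded coherent cohomology, and $\Hom^t_Y(P,M)\cong\RHom_{\DD_Y}(\Phi_YP,\Phi_YM)$ for all $M\in\Mod^-(Y)$.
\item It commutes with restriction to principal open subsets. It is natural in $Y$ with respect to direct images, and it commutes with $\boxtimes$, naturally in both schemes.
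\end{enumerate}
\end{thm*}
\begin{proof}
Let $F^{-j}\DD_Y$ consist of the operators of order $\leq j$. With the product filtration, $\Phi_Y(M)$ is a filtered complex $\Phi^F(M)$ of $\DD_Y$-modules. The functor $\Phi^F$ has a right adjoint, the Spencer complex $\Psi(N)=\Hom_{\OO_Y}(\Omega_Y,N)$. Both functors preserve the condition $F^{a+1}=0$. We have
$$\gr^p\Phi^FM=\bigoplus_{j\geq0}\gr^{p+j}M\otimes S^jT_Y,\qquad
\gr^p\Psi N=\bigoplus_{j\geq0}\gr^{p+j}N\otimes\Lambda^jT_Y[j]$$
with the Koszul differentials, and the sums are finite. Hence both functors preserve filtered quasi-isomorphisms. For the same reason, to see that the unit $M\to\Psi\Phi^FM$ is a filtered quasi-isomorphism we may assume that $M$ has one weight. In that case this is exactness of the Koszul complex. The top weight shows that $\Psi$ is conservative. So $\Phi^F$ is an equivalence of bounded above filtered derived categories.

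On filtered $\DD_Y$-modules with $F^{a+1}=0$, forgetting the filtration has a fully faithful right adjoint, given by $F^pN=N$ for $p\leq a$. Hence it is a Verdier quotient. Taking the union over $a$ we get (1).

Since $Y$ is regular and affine, coherent modules form the thick subcategory generated by the modules $\OO_Y(p)$. We have $\Phi^F(\OO_Y(p))=\DD_Y(p)$, and $\Hom^t(\DD_Y(p),N)=\varinjlim_rF^{p-r}N=N$. This proves (2).

For $f:Y\to Y'$ the chain rule shows that the identification
$$(M\otimes_{\OO_Y}\DD_Y)\otimes_{\DD_Y}\DD_{Y\to Y'}=M\otimes_{\OO_{Y'}}\DD_{Y'}$$
respects differentials. The left hand side computes the derived direct image, because $\DD_{Y\to Y'}$ is flat over $\OO_Y$ and $\DD_Y$ has finite global dimension. These identifications are compatible with composition and with tensor products over $k$ on the level of complexes. Also, $\Phi_Y$ commutes with inverting a function. This proves (3).
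\end{proof}

\section{Kashiwara theorem for $\uO_X$-modules}\label{kt}

\subsection{Negligible modules.}\label{negl}
Let $A$ be a filtered algebra. A bounded below $A$-module $K$ is \emph{negligible} if $\Hom^t_A(K,M)=0$ for every bounded above $A$-module $M$. Negligible modules form a thick subcategory.

\begin{lemma*}
Negligible modules are preserved by tensor product with a bounded below module, and by extension and restriction of scalars along any morphism $A\to A'$ of filtered algebras.
\end{lemma*}
\begin{proof}
These functors preserve bounded below modules and commute with twists. Their right adjoints are $\FHom_A(L,-)$ for a bounded below $L$, restriction of scalars, and $\FHom_A(A',-)$. By~\ref{filt}, all three preserve bounded above modules.
\end{proof}

For a closed subscheme $Z\subset X$ put $J_{X,Z}=\fib(A_X\to A_Z)$.

\begin{prop}\label{key}
Let $X$ be affine, and let $Z\subset X$ be defined by an ideal $I$. Let $Q$ be a filtered algebra over $A_X$ such that $I$ maps to zero in $H^0(\gr^0Q)$. Then $J_{X,Z}\otimes_{A_X}Q$ is negligible over $A_X$.
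\end{prop}
\begin{proof}
The functor $T\mapsto J_{T,T\times_XZ}\otimes_{A_X}Q$ on schemes over $X$ satisfies descent. We prove that all its values are negligible. We may take $T$ as in Lemma~\ref{devissage}. If the preimage of $Z$ is the whole of $T$, then the value is zero. So let the reduced preimage be $E=\{h=0\}$, where $h=x_1\cdots x_s$.

Put $A=A_T=\Omega_T(T)$ and $Q_T=A\otimes_{A_X}Q$. Let $L$ be the complex of global sections of $\Omega_T(\log E)$. We give $L$ and its DG-subquotients the stupid filtration. By~\ref{DuBois}(c) and Lemma~\ref{negl}, it is enough to prove that $hL\otimes_AQ_T$ is negligible over $A$. Fix a bounded above $A$-module $M$, and put
$$H_n=\FHom_A(h^nL\otimes_AQ_T,M),\qquad n\geq1.$$
The inclusions $h^{n+1}L\subset h^nL$ give morphisms $H_n\to H_{n+1}$. We have to show that $\varinjlim_rF^{-r}H_1=0$.

First we show that $\varinjlim_rF^{-r}H_n$ does not depend on $n$. Let $u=x_1^{a_1}\cdots x_s^{a_s}$ with all $a_i\geq1$, and let $j\leq s$. Contraction $\iota$ with the vector field $x_j\partial_j$ preserves $uL$ and $x_juL$. Since $\iota(A)\subset x_jA$, it induces an $A$-linear endomorphism of degree $-1$ of $uL/x_juL$. By Cartan's formula, $d\iota+\iota d$ is the Lie derivative along $x_j\partial_j$, which acts on this quotient as the nonzero scalar $a_j$. The operator $\iota$ takes $F^p$ to $F^{p-1}$, so $\iota/a_j$ is a null-homotopy of $t$. Thus $uL/x_juL$ is torsion, and so is its tensor product with $Q_T$. The module $h^nL/h^{n+1}L$ is a finite extension of such quotients. Hence $H_n\to H_{n+1}$ induces an isomorphism on $\varinjlim_rF^{-r}$.

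Next we pass to $\gr$. As a $\gr A$-module, $\gr(h^nL)$ is isomorphic to $\gr L$, and the inclusion $h^{n+c}L\subset h^nL$ becomes multiplication by $h^c$. For some $c$ we have $h^c\in I\cdot\OO(T)$, and then $h^c=0$ in $H^0(\gr^0Q_T)$. So $\gr H_n\to\gr H_{n+c}$ is zero, and $\varinjlim_n\gr^pH_n=0$ for all $p$. The weights of $H_n$ are bounded above uniformly in $n$. It follows that $\varinjlim_nF^{-r}H_n=0$ for each $r$. Interchanging the colimits over $n$ and $r$, we get the result.
\end{proof}

\begin{prop}[Base change]\label{basechange}
Let $X'\to X$ be a morphism of affine schemes, let $Z\subset X$ be closed, and let $Z'=X'\times_XZ$. Then the cone of $A_{X'}\otimes_{A_X}A_Z\to A_{Z'}$ is negligible over $A_{X'}$.
\end{prop}
\begin{proof}
Put $Q=A_{X'}\otimes_{A_X}A_Z$ and $Q'=A_{Z'}$. Our morphism is the composition
$$Q\xrightarrow{u}Q\otimes_{A_{X'}}Q'\xrightarrow{\mu}Q',$$
where $\mu$ is multiplication. The fibre of $u$ is $Q\otimes_{A_{X'}}J_{X',Z'}$. It is negligible by Proposition~\ref{key}.

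The morphism $\mu$ has the section $Q'\to Q\otimes_{A_{X'}}Q'$, whose fibre is $J_{X,Z}\otimes_{A_X}Q'$. Since $Q'$ is an $A_Z$-algebra, this $Q'$-module is a direct summand of $(J_{X,Z}\otimes_{A_X}A_Z)\otimes_{A_X}Q'$. The last module is negligible over $A_{X'}$ by Proposition~\ref{key} and Lemma~\ref{negl}. Hence the cone of $\mu$ is negligible too.
\end{proof}

\begin{thm}\label{ff}
Let $X\to Y$ be a closed embedding of affine schemes. Put $A=A_X$ and $B=A_Y$. If $K$ is a bounded below $A$-module and $M$ is a bounded above $A$-module, then the restriction map $\Hom^t_A(K,M)\to\Hom^t_B(K,M)$ is an isomorphism.
\end{thm}
\begin{proof}
The preimage of the diagonal of $Y\times Y$ in $X\times X$ is the diagonal. By~\eqref{kunneth} and Proposition~\ref{basechange}, the cone $C$ of the multiplication
$$A\otimes_BA=(A\otimes_kA)\otimes_{B\otimes_kB}B\to A$$
is negligible over $A\otimes_kA$. The cone of $A\otimes_BK\to K$ is $C\otimes_{A\otimes_kA}(A\otimes_kK)$. By Lemma~\ref{negl}, it is negligible over the first copy of $A$. Therefore
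$\Hom^t_A(K,M)\cong\Hom^t_A(A\otimes_BK,M)=\Hom^t_B(K,M)$.
\end{proof}

\subsection{}\label{kashiwara}
Let $i:X\to Y$ be a closed embedding into a smooth affine scheme. Denote by $\D_X(\DD_Y)$ the category of complexes of $\DD_Y$-modules whose cohomology is supported on $X$.

Let $G$ be a perfect complex of $\OO_Y$-modules with support exactly $X$. By the Hopkins--Neeman theorem~\cite{N1}, it generates the same thick subcategory as a Koszul complex of equations of $X$. So $\RHom_{\OO_Y}(G,-)$ is conservative on complexes supported on $X$, and $G\otimes_{\OO_Y}\DD_Y$ is a compact generator of $\D_X(\DD_Y)$.

\begin{thm*}
The kernel of $\Phi_Yi_*:\Mod^-(X)\to\D(\DD_Y)$ consists exactly of the coacyclic modules. This functor induces an equivalence $\D^\co(X)\to\D_X(\DD_Y)$.
\end{thm*}
\begin{proof}
Put $\Phi'=\Phi_Yi_*$. It commutes with restriction to principal open subsets, so it takes values in $\D_X(\DD_Y)$. By Theorems~\ref{ff} and~\ref{smooth}, for coherent $P$ we have
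\begin{equation}\label{homs}
\Hom^t_X(P,M)\cong\RHom_{\DD_Y}(\Phi'P,\Phi'M).
\end{equation}
Let $G=\gr^0A_X$, regarded as a coherent module of weight zero. It is perfect over $\OO_Y$. Its support is $X$, since it is an algebra which maps to the residue field of every closed point of $X$. Thus $\Phi'G=G\otimes_{\OO_Y}\DD_Y$ is a compact generator, and $\Hom^t_X(G,M)=0$ implies $\Phi'M=0$. In particular, $\Phi'$ annihilates coacyclic modules.

Conversely, let $\Phi'M=0$. For a principal open $U\subset X$, formula~\eqref{homs} for $U$ gives $\Hom^t_U(P,M|_U)=0$ for all coherent $P$ on $U$. Every affine open subset is a finite union of principal ones, so $M$ is coacyclic by the \v Cech complex. In the case $X=Y$, Theorem~\ref{smooth} now gives $\D^\co(Y)\cong\D(\DD_Y)$.

It follows that $i_*$ preserves coacyclic modules. So does $i^b$, since $\Hom^t_X(G,i^bN)=\Hom^t_Y(i_*G,N)$. Hence the adjunction descends to the coderived categories. By Theorem~\ref{ff}, the unit $M\to i^bi_*M$ induces an isomorphism on $\Hom^t_X(G,-)$. So its cone is coacyclic, and $i_*$ is fully faithful. Finally, suppose that $\Phi_YN\in\D_X(\DD_Y)$, and let $C$ be the cone of the counit $i_*i^bN\to N$. Then $i^bC$ is coacyclic, so $\RHom(\Phi'G,\Phi_YC)=0$. Since $\Phi_YC$ is supported on $X$, it vanishes.
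\end{proof}

\begin{corollary}\label{descend}
For arbitrary schemes and morphisms, the functors $f_*$ and $\boxtimes$ descend to the coderived categories.
\end{corollary}
\begin{proof}
Coacyclicity is local, and $f_*$ can be computed by a finite \v Cech resolution. So we may assume that all schemes are affine. Embed them into affine spaces, and extend $f$ to a morphism of these spaces. Now apply Theorems~\ref{kashiwara} and~\ref{smooth}(3).
\end{proof}

\section{Ordinary DG-algebras}\label{ordinary}
This section is not used in the proof of the main theorem. We fix a closed embedding $X\subset Y$ into a smooth affine scheme, and put $A=A_X$ and $B=\Omega_Y(Y)$.

\subsection{}\label{strict}
A \emph{coherent DG-algebra} on $X$ is a commutative DG-algebra $R=\bigoplus_{p\geq0}R^p$ over the algebra $\Omega_X(X)$ of K\"ahler forms which is finitely generated as an $\OO(X)$-module. Let $\D^\co(R)$ be Positselski's coderived category of DG-modules over $R$. It is equivalent to the homotopy category of DG-modules with injective underlying graded module, and finitely generated DG-modules are compact generators~\cite[3.7, 3.11]{P1}. The functor $-\otimes_{\OO_Y}\DD_Y$ is an equivalence $\D^\co(B)\to\D(\DD_Y)$~\cite[B.2]{P1}.

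We say that $R$ \emph{computes $\DD$-modules} if restriction of scalars gives an equivalence of $\D^\co(R)$ with $\D_X(\DD_Y)\subset\D^\co(B)$. Any description of $\DD$-modules on $X$ by $\D^\co(R)$ which is compatible with direct images requires this.

\begin{lemma*}
Let $P$ and $M$ be finitely generated DG-modules over $R$ with the stupid filtrations. Then $\Hom^t_R(P,M)\cong\RHom_{\D^\co(R)}(P,M)$, compatibly with restriction of scalars to $B$.
\end{lemma*}
\begin{proof}
Let $M\to I_0\to I_1\to\dots$ be an injective resolution in the abelian category of DG-modules. The $I_n$ are injective as graded modules. Using cofree modules, we can choose them to vanish in degrees above the top degree of $M$. Put $I=\Tot^\oplus I_\bullet$. Then $\Hom_R(P,I)$ computes the right hand side.

Filter $I$ by the stupid filtrations of the $I_n$. Then $\gr I$ is an injective resolution of $\gr M$; in particular, $M\to I$ is a filtered quasi-isomorphism. Put
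$$F^p\Hom_R(P,I)=\bigoplus_n\Hom_R^{\geq p}(P,I_n)[-n].$$
This filtration is exhaustive, since $P$ is finitely generated, and it vanishes for $p\gg0$. The natural morphism $\Hom_R(P,I)\to\FHom_R(P,I)$ is an isomorphism on $\gr$, and hence an isomorphism. This proves the first assertion. For the second, map $I_\bullet$ to a resolution of the same kind over $B$.
\end{proof}

\begin{thm}\label{criterion}
Let $R$ be a coherent DG-algebra on $X$ with a morphism $R\to\Omega_h(X)$ of DG-algebras over $\Omega_X(X)$. Then $R$ computes $\DD$-modules if and only if the cone $C$ of the induced morphism $R\to A$ is a torsion filtered $R$-module.
\end{thm}
\begin{proof}
Restriction of scalars preserves direct sums and compact objects. Its image contains $R^0\otimes_{\OO_Y}\DD_Y$, which generates $\D_X(\DD_Y)$ because $R^0$ has support $X$. So $R$ computes $\DD$-modules if and only if restriction is fully faithful on finitely generated DG-modules. Coherent filtered $R$-modules are obtained from finitely generated $R^0$-modules by twists, shifts and cones. By Lemma~\ref{strict}, the condition therefore says that
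\begin{equation}\label{res}
\Hom^t_R(P,M)\to\Hom^t_B(P,M)
\end{equation}
is an isomorphism for all coherent filtered $R$-modules $P$ and $M$.

Suppose that $C$ is torsion. Put $P'=A\otimes_RP$ and $M'=\FHom_R(A,M)$. The morphisms $P\to P'$ and $M'\to M$ have torsion cones, so in~\eqref{res} we may replace $P,M$ by $P',M'$. By adjunction,
$$\Hom^t_A(P',M')=\Hom^t_R(P,M')\cong\Hom^t_R(P',M').$$
Now Theorem~\ref{ff} shows that~\eqref{res} is an isomorphism.

Conversely, suppose that~\eqref{res} is always an isomorphism, and let $M$ be a coherent $A$-module. By~\eqref{res} and Theorem~\ref{ff}, the map $\Hom^t_B(A,M)\to\Hom^t_B(R,M)$ is identified with the isomorphism $\Hom^t_A(A,M)\to\Hom^t_R(R,M)$. Hence $\RHom(\Phi_YC,\Phi_YM)=0$. Take $M=\gr^0A$. The compact object $\Phi_YC$ of $\D_X(\DD_Y)$ lies in the thick subcategory generated by the compact generator $\Phi_YM$, so $\Phi_YC=0$. Thus $\Hom^t_R(C,C)\cong\Hom^t_B(C,C)=0$.
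\end{proof}

\begin{ex*}
If all the complexes $\uO^p_X$ are sheaves, then $C=0$ for $R=\Omega_h(X)$. So reflexive forms compute $\DD$-modules on normal affine toric varieties and on affine varieties with quotient singularities; see~\cite[V.4]{GNPP} and~\cite[\S5]{DB} for their Du Bois complexes. Similarly, K\"ahler forms modulo torsion compute $\DD$-modules on an affine simple normal crossing divisor.
\end{ex*}

\begin{lemma}\label{poincare}
Let $k=\CC$, and suppose that a coherent DG-algebra $R$ computes $\DD$-modules. Let $\widehat R$ be its completion at a closed point $x\in X$. Then $H^\bullet(\widehat R)=\CC$.
\end{lemma}
\begin{proof}
The point $x$ lies in the support of $R^0$, since the $\DD_Y$-module $\delta_x$ supported at $x$ comes from $\D^\co(R)$. So there is an augmentation $R\to\CC$ over $x$. It defines a DG-module $\CC_x$ with $\CC_x\otimes_{\OO_Y}\DD_Y=\delta_x$.

Let $I=\varinjlim_n\Hom_\CC(R/\mathfrak m_x^nR,\CC)$ be the continuous dual of $\widehat R$. It is a DG-module whose underlying graded module is injective. Hence $\RHom_{\D^\co(R)}(\CC_x,I)=\CC$. The complex $I\otimes_{\OO_Y}\DD_Y$ is supported at $x$, so it has the form $\delta_x\otimes V$ for a complex of vector spaces $V$. Full faithfulness gives $V\cong\CC$. Applying $-\otimes^L_{\DD_Y}\OO_Y$, we see that $I$ is quasi-isomorphic to $\CC$. So is its dual $\widehat R$.
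\end{proof}

\begin{thm}\label{nogo}
Let $X\subset\mathbb A^4_\CC$ be defined by
$$f=x_1^{11}+x_2^{11}+x_3^{11}+x_4^{11}+q^3,\qquad q=x_1x_2x_3x_4.$$
Let $R$ be a coherent DG-algebra on $X$ such that $\Omega_X\to R$ is an isomorphism over the smooth locus. Then $R$ does not compute $\DD$-modules.
\end{thm}
\begin{proof}
Let $\theta=\sum x_i\partial_i$ and $dx=dx_1\wedge\dots\wedge dx_4$. We have $\theta f=11f+q^3$ and $x_i\partial_if=11x_i^{11}+3q^3$. So the smooth locus is $U=X\setminus\{0\}$, and $X$ is normal. Consider the form $\eta=q^3\iota_\theta dx$. It is closed in $\Omega_X$, because
$$d\eta=16q^3dx=16(df\wedge\iota_\theta dx-11f\,dx).$$
By Lemma~\ref{poincare}, it is enough to prove that $\eta$ is not exact in the completion $\widehat R$ at the origin. Suppose that it is exact.

Let $\rho$ be the volume form on $U$ defined by $df\wedge\rho=dx$. Then $\eta|_U=q^6\rho$. By normality, $\Omega^3(U)=\OO(X)\rho$, and $\Omega^2(U)$ consists of the forms $\iota_\xi\rho$, where $\xi$ is a polynomial vector field such that $\xi f=hf$ for some polynomial $h$. Taking the Lie derivative of $df\wedge\rho=dx$, we find that $d\iota_\xi\rho=(\dv\xi-h)\rho$.

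By assumption there is a morphism $R\to\Omega^\bullet(U)$ over $\Omega_X(X)$. Its target is finitely generated over $\OO(X)$. Completing this morphism, we obtain a formal vector field $\xi$ and power series $h,v$ such that $\xi f=hf$ and $\dv\xi-h=q^6+vf$. Replace $\xi$ by $\xi-f\zeta$ and $h$ by $h-\zeta f$, where $\dv\zeta=v$. Then
\begin{equation}\label{xi}
\xi f=hf,\qquad \dv\xi=h+q^6.
\end{equation}
The group $\Gamma=\{(\epsilon_i)\in\mu_{11}^4:\epsilon_1\epsilon_2\epsilon_3\epsilon_4=1\}$ preserves $f$, $q$ and $dx$. By averaging, we may assume that $h$ is $\Gamma$-invariant.

Let $H=\widehat\Omega^4/df\wedge d\widehat\Omega^2$ be the formal Brieskorn lattice, where $\widehat\Omega$ denotes formal forms on $\mathbb A^4$ at the origin. It has operators
$$a[\omega]=[f\omega],\qquad b[d\sigma]=[df\wedge\sigma],\qquad ab-ba=b^2.$$
It is a free $\CC[[b]]$-module, its $b$-adic topology is the one induced by the maximal ideal, and $H/bH$ is the local Jacobian algebra~\cite{Br,Se,Sch}. The initial forms $11x_i^{10}$ of the derivatives $\partial_if$ form a regular sequence. So the classes $[x^\nu dx]$ with $0\leq\nu_i\leq9$ form a basis over $\CC[[b]]$. Put $e_j=[q^jdx]$ for $j\geq0$. Then $e_0,\dots,e_9$ is a basis of $H^\Gamma$. Taking $\sigma=\iota_\xi dx$, we get from~\eqref{xi}
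\begin{equation}\label{ab}
(a-b)[h\,dx]=be_6.
\end{equation}

Give the expression $b^i[x^\nu dx]$ the degree $11i+|\nu|+4$. For a monomial $u$ we have
$$11[ux_l^{10}dx]=b[\partial_lu\,dx]-[u\,\partial_l(q^3)\,dx].$$
The first term on the right has the same degree as the left hand side and a smaller monomial. The second term has greater degree. Iterating, we expand every $b^i[x^\nu dx]$ into a convergent series of terms $b^{i'}[x^{\nu'}dx]$ with all $\nu'_l\leq9$ and of at least the same degree. In particular, $e_j\in bH$ for $j\geq10$.

Taking $\sigma=q^j\iota_\theta dx$ gives $11ae_j=(4j+4)be_j-e_{j+3}$. Since $ab^i=b^ia+ib^{i+1}$, we obtain
$$11(a-b)b^ie_j=(11i+4j-7)b^{i+1}e_j-b^ie_{j+3}.$$
The coefficient $11i+4j-7$ never vanishes for $i,j\geq0$, and the last term has greater degree than $b^{i+1}e_j$. Comparing the terms of lowest degree in~\eqref{ab}, we see that $[h\,dx]$ equals $\frac{11}{17}e_6$ plus terms of greater degree. Modulo $bH$ these terms are a combination of $e_7,e_8,e_9$. Hence $a[h\,dx]\equiv-\frac1{17}e_9\not\equiv0$ modulo $bH$. This contradicts~\eqref{ab}.
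\end{proof}

\section{$\uO$-modules and D-modules}\label{comparison}

\subsection{D-modules on singular schemes.}\label{Dfacts}
For a scheme $X$ let $\D(\DD_X)$ be the unbounded derived category of right $\DD$-modules (right crystals) on $X$. Denote the direct image by $f_\star$ and the extraordinary inverse image by $f^\dagger$. We use the following standard properties; see~\cite{GR1}, \cite[Chapter 4]{GR2} and~\cite[\S5]{DG}.
\begin{enumerate}
\item[(a)] Direct images make $X\mapsto\D(\DD_X)$ a functor, and the external product $\boxtimes$ is natural with respect to them. On smooth affine schemes these are the categories and operations of~\ref{smooth}.
\item[(b)] For a closed embedding $i:X\to Y$, the functor $i_\star$ is an equivalence onto the subcategory of objects supported on $X$. For an open embedding $j$, the functor $j_\star$ is fully faithful and right adjoint to restriction. Direct images commute with restriction to open subsets, and an object which is locally zero is zero.
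\item[(c)] The category $\D(\DD_X)$ is compactly generated. Its compact objects form the category $\D^b_\coh(\DD_X)$ of complexes which locally, after a closed embedding into a smooth scheme, have bounded coherent cohomology.
\item[(d)] The functors $f^\dagger$ are compatible with composition. If $f$ is an open embedding, then $f^\dagger$ is restriction. If $f$ is proper, then $f^\dagger$ is right adjoint to $f_\star$. Let $\omega'_X$ be the extraordinary inverse image of $k$. For the projection $p:X\times Y\to Y$ we have $p^\dagger\cong\omega'_X\boxtimes-$.
\item[(e)] The tensor product is $M\otimes^\dagger N=\Delta^\dagger(M\boxtimes N)$. The duality $\VD'_X$ on $\D^b_\coh(\DD_X)$ is characterized by
$$\RHom(N,\VD'_XM)\cong\RHom(N\boxtimes M,\Delta_\star\omega'_X).$$
\end{enumerate}

\begin{prop}\label{glue}
The functors of~\ref{smooth} extend to equivalences $\Phi_X:\D^\co(X)\to\D(\DD_X)$ for all schemes $X$. They are natural in $X$ with respect to direct images, and they commute with $\boxtimes$ and with restriction to open subsets.
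\end{prop}
\begin{proof}
Let $E$ be either of the covariant functors $X\mapsto\D^\co(X)$ and $X\mapsto\D(\DD_X)$; the first is defined by Corollary~\ref{descend}. We show how to recover $E$ from its restriction to the category $\mathcal L$ of finite-dimensional vector spaces and linear maps, regarded as schemes.

First let $X$ be affine. Put $\widetilde E(X)=\varprojlim_{X\to V}E(V)$, where $V\in\mathcal L$. This is the right Kan extension of $E|_{\mathcal L}$, and there is a natural transformation $E\to\widetilde E$. A morphism $X\to V$ is a linear map $V^*\to\OO(X)$. So the limit can be taken over the directed set of finite-dimensional subspaces $V^*\subset\OO(X)$ which generate $\OO(X)$ as an algebra. For these $V$ the morphism $X\to V$ is a closed embedding. By Theorem~\ref{kashiwara} and~\ref{Dfacts}(b), the functor $E(X)\to E(V)$ is fully faithful, and $\Phi_V$ matches its images for the two choices of $E$. Thus $E(X)$ is the full subcategory of $\widetilde E(X)$ formed by the systems whose components lie in these images.

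It follows that the natural equivalence $\Phi|_{\mathcal L}$ extends to a natural equivalence on affine schemes. For smooth affine $X$ we recover the functor of~\ref{smooth}, since that functor is natural with respect to all morphisms $X\to V$. In the same way, $(X,X')\mapsto\D(\DD_{X\times X'})$ is a full subfunctor of the right Kan extension of its restriction to $\mathcal L\times\mathcal L$. So the isomorphism $\Phi(-\boxtimes-)\cong\Phi(-)\boxtimes\Phi(-)$ extends naturally from pairs of vector spaces to pairs of affine schemes.

Now let $X=U\cup U'$ be an open covering of an arbitrary scheme, and let $W=U\cap U'$. The assertions of~\ref{Dfacts}(b) about open subsets also hold for $\D^\co$: they hold for modules, and coacyclicity is local. Let $\mathcal C$ be a stable category. Let $G_U:E(U)\to\mathcal C$ and $G_{U'}:E(U')\to\mathcal C$ be exact functors whose compositions with the direct images from $W$ are identified with a functor $G_W$. Put
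$$G(M)=G_U(M|_U)\times_{G_W(M|_W)}G_{U'}(M|_{U'}),\qquad M\in E(X).$$
If $M$ is the direct image of $N\in E(U)$, then $M|_{U'}$ is the direct image of $N|_W$, and so $G(M)=G_U(N)$. The same holds for $U'$. Conversely, the Mayer--Vietoris triangle shows that this formula recovers any exact functor $E(X)\to\mathcal C$ from its compositions with the direct images.

Hence the categories of exact functors $E(X)\to\mathcal C$ form a Zariski sheaf in $X$. Such a sheaf is the right Kan extension of its restriction to affine schemes. In other words,
$$E(X)=\varinjlim_{U\to X}E(U)$$
in stable categories, where $U$ runs over affine schemes over $X$. So the natural equivalence $\Phi$ extends uniquely to all schemes. The functor $\boxtimes$ is exact in each variable. Applying the last formula to one variable and then to the other, we extend the compatibility with $\boxtimes$. Compatibility with restriction follows by passing to left adjoints.
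\end{proof}

\begin{prop}\label{coherent}
The functor $\Phi_X$ identifies $\D^\abs(X)$ with $\D^b_\coh(\DD_X)$.
\end{prop}
\begin{proof}
Coherence is local, so $\Phi_X$ preserves it by Theorem~\ref{smooth}(2). By Lemma~\ref{coderived}, $\D^\abs(X)$ is equivalent to its essential image $\mathcal T$, which is a triangulated subcategory of $\D^b_\coh(\DD_X)$. For a reduced closed subscheme $Z\subset X$ let $\mathcal C_Z$ be the category of coherent complexes supported on $Z$. We prove that $\mathcal C_Z\subset\mathcal T$ by Noetherian induction.

Take a nonempty smooth irreducible affine open $U\subset Z$, and put $Z'=Z\setminus U$. By~\ref{Dfacts}(b), (c) and Neeman's localization theorem~\cite[Theorem 2.1]{N2}, restriction gives a fully faithful functor $\mathcal C_Z/\mathcal C_{Z'}\to\D^b_\coh(\DD_U)$. By the Spencer resolution, the target is generated under shifts and cones by the modules $G\otimes_{\OO_U}\DD_U$, where $G$ is a coherent sheaf. Since $\mathcal C_{Z'}\subset\mathcal T$, it is enough to lift each of these modules to $\mathcal T\cap\mathcal C_Z$.

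Let $\pi:T\to X$ be a resolution of the closure of $U$ which is an isomorphism over $U$. Extend $G$ to a coherent sheaf $\widetilde G$ on $T$, and regard it as an $\Omega_T$-module of weight zero. Then $\pi_*\widetilde G$ is coherent, and $\Phi_X(\pi_*\widetilde G)\cong\pi_\star\Phi_T(\widetilde G)$ is the required lift.
\end{proof}

\subsection{}\label{main}
Denote by $\DR_X$ the inverse of $\Phi_X$. If $X$ is smooth and affine, it takes a $\DD_X$-module to its de Rham (Spencer) complex.

\begin{thm*}
Let $f:X\to Y$ be any morphism of separated schemes of finite type over a field of characteristic zero. The functor $\DR_X:\D(\DD_X)\to\D^\co(X)$ is an equivalence, and it identifies $\D^b_\coh(\DD_X)$ with $\D^\abs(X)$. The functors $\otimes^D$, $f_*$ and $f^!$ of section~\ref{functors} descend to the coderived categories, and there are natural isomorphisms
\begin{enumerate}
\item $\DR_X(-)\otimes^D\DR_X(-)\cong\DR_X(-\otimes^\dagger-)$;
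\item $f_*(\DR_X(-))\cong\DR_Y(f_\star(-))$;
\item $f^!(\DR_Y(-))\cong\DR_X(f^\dagger(-))$;
\item $\VD_X(\DR_X(-))\cong\DR_X(\VD'_X(-))$ on $\D^b_\coh(\DD_X)$.
\end{enumerate}
\end{thm*}
\begin{proof}
The two equivalences and (2) are given by Propositions~\ref{glue} and~\ref{coherent}.

Coherent complexes generate $\D(\DD_X)$. By Lemma~\ref{coderived} and Proposition~\ref{coherent}, a bounded above module $M$ is therefore coacyclic if and only if $\Hom^t_X(P,M)=0$ for all coherent $P$ on $X$. Let $g$ be a proper morphism. Then $g_*$ preserves coherence, so $g^b$ preserves coacyclic modules. Thus $g^b$ descends to a right adjoint of $g_*$ on the coderived categories. By uniqueness of adjoints,
\begin{equation}\label{proper}
\Phi\circ g^b\cong g^\dagger\circ\Phi.
\end{equation}

The diagonal is a closed embedding, and $\Phi$ commutes with $\boxtimes$. So $\otimes^D$ descends, and~\eqref{proper} gives (1).

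Applying~\eqref{proper} to $\bar X\to\Spec k$ and restricting to $X$, we get $\Phi_X(\omega_X)\cong\omega'_X$. The graph $\gamma$ of $f$ is a closed embedding. So $f^!$ descends, and
$$\Phi_X(f^!M)\cong\gamma^\dagger(\omega'_X\boxtimes\Phi_YM)\cong\gamma^\dagger p^\dagger\Phi_YM\cong f^\dagger\Phi_YM.$$
This proves (3).

Let $N$ and $P$ be coherent $\uO_X$-modules. By~\ref{external} and~\ref{duality},
$$\Hom^t_X(N,\VD_XP)\cong\Hom^t_X(N\otimes_{\uO_X}P,\omega_X)\cong\Hom^t_{X\times X}(N\boxtimes P,\Delta_*\omega_X).$$
The modules $N$ and $N\boxtimes P$ are coherent, so the outer terms are complexes of morphisms in the coderived categories. Applying $\Phi$ and~\ref{Dfacts}(e), we obtain
$$\RHom(\Phi N,\Phi\VD_XP)\cong\RHom(\Phi N\boxtimes\Phi P,\Delta_\star\omega'_X)\cong\RHom(\Phi N,\VD'_X\Phi P).$$
This isomorphism is natural in the coherent modules $N$ and $P$. Hence it is natural on the localization $\D^\abs(X)$. Now (4) follows from Proposition~\ref{coherent} and the Yoneda lemma.
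\end{proof}

\begin{rem*}
The theorem shows that, up to isomorphism, the functors $f^!$ on $\D^\co$ and $\VD_X$ on $\D^\abs$ do not depend on the compactification chosen in~\ref{duality}. If $X$ is smooth, then the theorem and~\cite[B.2]{P1} identify $\D^\co(X)$ with Positselski's coderived category of $\Omega_X$-modules. Locally this identification forgets the filtration. For smooth quasi-projective varieties it takes our functors to those of~\cite{Ry}, up to a shift in the tensor product, which we normalize so that $\omega_X$ is the unit.
\end{rem*}

\end{document}
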